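\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Main Theorem}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\g}[1]{\mathfrak{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title{Isoparametric foliations on complex hyperbolic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
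We classify isoparametric submanifolds of arbitrary codimension in complex hyperbolic spaces, with no completeness or irreducibility assumption. This extends the classification in complex projective spaces to all complex space forms. Each such submanifold lies in a global foliation built from a Euclidean isoparametric foliation and a skew-symmetric map tangent to its leaves. The admissible maps are parametrized by a convex polytope, and the foliations on complex projective spaces correspond to some of its vertices. We also determine the congruence classes and the homogeneous examples.
\end{abstract}

\maketitle

\section{Introduction}

The study of isoparametric foliations began in spaces of constant curvature. Segre and Cartan classified isoparametric hypersurfaces in Euclidean and real hyperbolic spaces. In arbitrary codimension, Terng \cite{Te85} and Wu \cite{Wu92} reduced these two cases to that of spheres. There, irreducible examples of higher codimension are homogeneous by a theorem of Thorbergsson \cite{Th91}, while hypersurfaces required a long series of works, from M\"unzner \cite{Mu80} to Chi \cite{Ch20}.

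Dom\'{\i}nguez-V\'azquez \cite{Do16} classified the irreducible isoparametric foliations of codimension $q$ on $\C P^n$ for $(q,n)\neq(1,15)$. The exceptional case was settled by Dom\'{\i}nguez-V\'azquez and Kollross \cite{DK24}. With the results on quaternionic projective spaces \cite{DG18}, \cite{DK24} and on the Cayley plane \cite{DMR26}, all compact symmetric spaces of rank one are now covered.

Less is known about the remaining complex space forms, the complex hyperbolic spaces $\C H^n$. D\'{\i}az-Ramos, Dom\'{\i}nguez-V\'azquez, and Sanmart\'{\i}n-L\'opez \cite{DDS17} classified the isoparametric hypersurfaces, among them the inhomogeneous ones found in \cite{DD12}. In higher codimension, classifications exist for $n=2$ \cite{DDV18} and for orbits of polar actions \cite{DDK17}. To our knowledge, the problem has remained open for $n\geq3$ and $q\geq 2$. In this article we solve it for all $n$ and $q$.

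Following Heintze, Liu, and Olmos \cite{HLO06}, a submanifold $M$ is \emph{isoparametric} if:
\begin{itemize}
\item[(a)] its normal bundle is flat;
\item[(b)] its nearby, locally defined parallel submanifolds have constant mean curvature in the radial direction;
\item[(c)] each of its normal spaces is tangent to a totally geodesic submanifold of the same dimension.
\end{itemize}
In \cite{Do16}, condition (b) is imposed in every parallel normal direction. We will see that the two versions agree in $\C H^n$. An \emph{isoparametric foliation} is a polar singular Riemannian foliation whose regular leaves are isoparametric. On $\C H^n$ we disregard the foliation by points and the one with a single leaf.

We need some terminology to describe the examples. An \emph{admissible triple} $(U,\F,Q)$ consists of a Euclidean vector space $U$, an isoparametric foliation $\F$ on $U$ whose leaves lie in spheres about the origin, and a skew-symmetric map $Q$ of operator norm $\|Q\|\leq1$ such that $\exp(tQ)$ preserves each leaf. Here $U=0$ and foliations by points are allowed. Two triples are \emph{equivalent} if some linear isometry carries $\F$ to $\F'$ and $Q$ to $\pm Q'$. We write $r$ for the rank of $\F$, that is, its codimension in $U$, and put
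\[
d=\dim U-\tfrac12\dim\ker(Q^2+\Id).
\]
For $m\geq d$ one can realize $U$ as a real subspace of $\C^m$ in such a way that $Q=\pr_U\circ J|_U$, where $J$ is multiplication by $i$ and $\pr_U$ is the orthogonal projection (see \S\ref{subsec:euclid}).

Let $V=\C^{1,n}$ have the Hermitian form $h$ of index one, linear in the first argument, and put $\ip{\cdot}{\cdot}=\operatorname{Re}h$. The Hopf map $\pi\colon\A\to\C H^n$ is the quotient of the anti-de Sitter space $\A=\{p\in V:\ip pp=-1\}$ by $S^1$. We use coordinates $p=(a,b,z)\in\C\times\C\times\C^{n-1}$ in which
\[
h(p,p)=-2\operatorname{Re}(a\bar b)+|z|^2.
\]
Then $\pi$ identifies $\A_+=\{p\in\A:b>0\}$ with $\C H^n$. Given an admissible triple, we consider the following decompositions of $\C H^n$, where $L$ runs over the leaves of $\F$.

\begin{itemize}
\item \emph{Type} $\mathrm R_k$, $0\leq k\leq n$. Here $Q^2=-\Id$, $d=n-k$, and $V=\C^{1,k}\oplus U$. The leaves are the sets $\pi(O\times L)$, where $O$ is an orbit of $G_k=\mathrm U(1)\cdot\mathrm{SO}^0(1,k)$ in $\C^{1,k}$ and $O\times L\subset\A$. The codimension is $r+\min\{k,1\}$.
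\item \emph{Type} $\mathrm W$. Here $0\neq U\subset\C^{n-1}$. The leaves are the sets $\{p\in\A_+:\pr_Uz\in L\}$. The codimension is $r$.
\item \emph{Type} $\mathrm H$. Here $U\subset\C^{n-1}$. The leaves are the sets $\{p\in\A_+:b=b_0,\ \pr_Uz\in L\}$, with $b_0>0$. The codimension is $r+1$.
\end{itemize}
In type $\mathrm R_k$ one leaf is a totally geodesic $\R H^k$, which is a point if $k=0$. In type $\mathrm W$ the leaf $W_U=\{\pr_Uz=0\}$ is one of the ruled minimal submanifolds of \cite{DD12}. In type $\mathrm H$ the leaves lie in horospheres.

\begin{maintheorem}\label{main1}
Let $n\geq2$. A connected submanifold $M$ of $\C H^n$ with $0<\dim M<2n$ is isoparametric if and only if it is congruent to an open part of a regular leaf of a decomposition of type $\mathrm R_k$, $\mathrm W$, or $\mathrm H$.

These decompositions are isoparametric foliations with closed leaves, and every isoparametric foliation on $\C H^n$ is congruent to one of them.
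\end{maintheorem}

To describe the moduli, fix $(U,\F)$. Let $K\subset\mathrm O(U)$ be the identity component of the group preserving each leaf. Choose a maximal abelian subalgebra $\g t$ of its Lie algebra $\g k$ and a closed Weyl chamber $\bar C\subset\g t$. Let $\Omega\subset\g t^*$ be the set of weights of $U$, so that the eigenvalues of $X\in\g t$ are the numbers $i\mu(X)$, $\mu\in\Omega$. Set
\[
\mathcal P_\F=\{X\in\bar C:|\mu(X)|\leq1\text{ for all }\mu\in\Omega\}.
\]
Let $\Gamma_\F$ be the group of those linear maps of $\g t$ that preserve $\bar C$ and have the form $X\mapsto\pm AXA^{-1}$, where $A\in\mathrm O(U)$ maps leaves to leaves.

\begin{maintheorem}\label{main2}
Two of these foliations are congruent if and only if they have the same type, including the value of $k$, and equivalent triples.

For fixed $(U,\F)$, the set $\mathcal P_\F$ is a compact convex polytope of dimension $\rank K$, the group $\Gamma_\F$ is finite, and the equivalence classes of admissible triples correspond bijectively to $\mathcal P_\F/\Gamma_\F$. The triples with $Q^2=-\Id$ correspond to the points where $|\mu|=1$ for all $\mu\in\Omega$, and these points are vertices of $\mathcal P_\F$.
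\end{maintheorem}

The problem solved in \cite{Do16} is the special case of compact leaves. Indeed, by \cite[Prop.~2.1]{Do16}, a foliation of type $\mathrm R_0$ on $\C H^{n+1}$ is the same as an isoparametric foliation on $\C P^n$. The numbers $N(\F)$ computed there count the $\Gamma_\F$-orbits of the vertices just described. Some Euclidean foliations have no such vertex. In contrast, every $\F$ occurs in $\C H^n$ for $n>\dim U$, and the whole of $\mathcal P_\F/\Gamma_\F$ is then realized in type $\mathrm H$ and, if $U\neq0$, in type $\mathrm W$. The groups $K$ are described in \cite[\S3]{Do16} and \cite{DK24}, so the classification in spheres makes our list explicit. Our proofs do not depend on that classification.

We also decide which examples are homogeneous (Theorem~\ref{th:homogeneity}). The answer implies the following counterpart of the result of \cite{Do16} on prime values of $n+1$.

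\begin{theorem*}
The space $\C H^n$ admits an inhomogeneous isoparametric foliation of codimension $q$ if and only if $n\geq3$ and $1\leq q\leq n-1$.
\end{theorem*}

Several ideas below come from earlier work. The three types are modelled on the list of polar actions in \cite{DDK17}. From \cite{DDS17} we take the plan of lifting to $\A$, finding a null vector common to all shape operators of a focal submanifold, and recognizing $W_U$ from its second fundamental form. Reflections in curvature normals go back to M\"unzner, Terng, and Wu; Koike uses complex reflections when the shape operators are diagonalizable (see \cite{Ko17}). In our setting they need not be diagonalizable. We deal with this by following the signature of the eigenspaces along curvature spheres, and by a single Codazzi computation that treats nilpotent and non-real shape operators together. The classification in \cite{DDS17} is not used, so it also receives a new proof. The method needs the lifted metric to have index one. It does not settle the analogous problem in quaternionic hyperbolic spaces or in the Cayley hyperbolic plane.

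The article is arranged as follows. Section~\ref{sec:Hopf} translates the problem to $V$, and Section~\ref{sec:examples} checks the examples. We study curvature normals in Section~\ref{sec:normals} and a distinguished focal submanifold in Section~\ref{sec:focal}. The Main Theorems are proved in Section~\ref{sec:classification}. Section~\ref{sec:homogeneity} deals with homogeneity.

\section{Isoparametric submanifolds and the Hopf map}\label{sec:Hopf}

\subsection{Euclidean foliations and linear algebra}\label{subsec:euclid}
We recall the results of Terng \cite{Te85}, \cite[Th.~3.4]{Te87} that we need; see also \cite[Ch.~6]{PT88}. A connected submanifold of a Euclidean space is isoparametric if its normal bundle is flat and its principal curvatures along parallel normal fields are constant. It is then an open part of a complete isoparametric submanifold, which is real analytic. After a translation, the latter has the form $U^\perp\times L$, where $U$ is a linear subspace and $L$ is a compact isoparametric submanifold of $U$ lying in a sphere about the origin. If the original submanifold lies in such a sphere, no translation is needed and $U^\perp=0$.

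The normal bundle of $L$ is globally flat. The parallel and focal submanifolds of $L$ form an isoparametric foliation $\F$ on $U$. Its sections are the normal spaces of $L$, which are linear subspaces covering $U$. The normal space of any leaf at a point $y$ is the union of the sections through $y$. Moreover, $\F$ is the product of a foliation by points and irreducible foliations. A regular leaf of an irreducible foliation of rank $r\geq2$ has more than $r$ curvature normals, and hence dimension greater than $r$.

It follows that, for skew-symmetric $Q$, the flow $\exp(tQ)$ preserves each leaf if and only if $Q\Sigma\perp\Sigma$ for every section $\Sigma$. If $U\subset\C^m$ and $Q=\pr_U\circ J|_U$, then
\begin{equation}\label{eq:gram}
h(u,u')=\ip u{u'}-i\ip{Qu}{u'},\qquad u,u'\in U.
\end{equation}
Thus $(U,\F,Q)$ is admissible exactly when the sections are \emph{totally real}, that is, when $h$ is real on them. By analyticity, it is enough to check this along an open part of $L$.

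Conversely, if $\|Q\|\leq1$, then \eqref{eq:gram} defines a positive semidefinite Hermitian form of rank $d$ on $U\otimes\C$. Hence $(U,Q)$ can be realized in $\C^m$ if and only if $d\leq m$. Vectors in $\C^m$ are determined up to $\mathrm U(m)$ by their Gram matrix. Therefore an isometry between real subspaces that carries $Q$ to $Q'$, or to $-Q'$, extends to a unitary, respectively anti-unitary, map of $\C^m$.

We call a space \emph{Lorentzian} if it is nondegenerate of index one, and a nonzero vector \emph{causal} if it is timelike or null. We write $u\odot w$ for the map $X\mapsto\ip uXw+\ip wXu$. If $B$ is self-adjoint, $w\neq0$, and the form $\ip{B\,\cdot}{\cdot}$ vanishes on $w^\perp$, then $B=u\odot w$ for a unique $u$.

\begin{lemma}\label{lemma:nilpotent}
A nonzero nilpotent self-adjoint endomorphism $B$ of a Lorentzian space has the form $u\odot w$, with $u$ null and $w\perp u$. In particular, $\rank B\leq2$.
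\end{lemma}
\begin{proof}
A nonzero vector $u\in\ker B\cap\operatorname{im}B$ is null. The map induced by $B$ on the Euclidean space $u^\perp/\R u$ is nilpotent and self-adjoint, hence zero. So $\ip{B\,\cdot}{\cdot}$ vanishes on $u^\perp$, and $B=u\odot w$. Finally, $2\ip uw=\tr B=0$.
\end{proof}

\subsection{Lifting to anti-de Sitter space}
With our normalization, $\C H^n$ has holomorphic sectional curvature $-4$. For a submanifold $M\subset\C H^n$, we regard $\wt M=\pi^{-1}M$ as a submanifold of $V$, with position field $x$. Its tangent space $T_p$ contains $Jp$ and is Lorentzian. Its normal space $N_p$ is the sum of $\R p$ and the horizontal lift of the normal space of $M$, so it is also Lorentzian.

A parallel normal field is a map $v\colon\wt M\to V$ with $v(p)\in N_p$ and $dv(T_p)\subset T_p$. We write $B_v=dv$. This is the negative of the shape operator, so it is self-adjoint. The field $x$ is parallel, and $B_x=\Id$.

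\begin{proposition}\label{prop:lift}
Let $M\subset\C H^n$ be connected, with $0<\dim M<2n$. Then $M$ is isoparametric if and only if the spaces $N_p$ are totally real, the normal bundle of $\wt M$ is flat, and $B_v$ has constant eigenvalues for every local parallel normal field $v$. In this case the operators $B_v$ commute, and
\begin{equation}\label{eq:BJ}
B_vJx=Jv.
\end{equation}
Moreover, the parallel submanifolds of $M$ have constant mean curvature in every parallel normal direction.
\end{proposition}
\begin{proof}
Totally geodesic submanifolds of $\C H^n$ are complex or totally real, and every totally real subspace is tangent to one. So, if $M$ is isoparametric, its normal spaces are all totally real or all complex.

Suppose they are complex. Let $A$ be the shape operator of a unit parallel normal field $\xi$. It anticommutes with $J$, and $A_{J\xi}=JA$. The Ricci equation for $\xi,J\xi$ reads $0=2\ip{JX}{Y}-2\ip{JA^2X}{Y}$, so $A^2=\Id$. Hence $\ip{(\nabla_XA)Y}{Z}=0$ whenever $Y,Z$ lie in the same eigenspace. This tensor is totally symmetric by the Codazzi equation, so $\nabla A=0$. For an eigenvector $X$, the vectors $X$ and $JX$ lie in orthogonal parallel distributions, and their plane has curvature zero. But the Gauss equation shows that this curvature is at most $-4$, a contradiction.

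We may therefore assume that the $N_p$ are totally real, so that $JN_p\subset T_p$. Let $\tilde\xi$ be the horizontal lift of a normal field $\xi$ of $M$. Its derivative along $Jx$ is the tangent vector $J\tilde\xi$. Its derivative along a horizontal tangent vector is the lift of the covariant derivative of $\xi$, up to a vertical vector. Thus $\tilde\xi$ is parallel if and only if $\xi$ is, and parallel normal fields of $\wt M$ are $S^1$-equivariant. This gives \eqref{eq:BJ} and shows that the two flatness conditions are equivalent. The $B_v$ commute by the Ricci equation in $V$.

Let $\xi$ be a unit parallel normal field and put $v=\cosh(t)x+\sinh(t)\tilde\xi$. The map $v\colon\wt M\to\A$ covers $\exp(t\xi)$ and sends the unit vertical field to the unit vertical field. So $\det B_v$ is the Jacobian of $\exp(t\xi)$. Its logarithmic derivative in $t$ is, up to a constant factor, the radial mean curvature. Condition (b) therefore says that $\det B_v$ is independent of the point for these $v$ and small $t$. Since $\det B_v$ is a homogeneous polynomial in $v$, this is equivalent to the same statement for all $v$. As $B_v-s\Id=B_{v-sx}$, it amounts to the constancy of all eigenvalues. Finally, the trace of the shape operator of $\pi(v(\wt M))$ in a parallel direction $w\perp v$ is the constant $-\tr(B_wB_v^{-1})$.
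\end{proof}

\section{The examples}\label{sec:examples}

Put $e=(1,0,0)$. Then $h(p,e)=-b$, and a vector is orthogonal to $Je$ exactly when its $b$-coordinate is real. For $\zeta\in\C^{n-1}$, $t\in\R$, and $s>0$, the maps
\begin{align*}
\Phi_{\zeta,t}(a,b,z)&=\bigl(a+h(z,\zeta)+(\tfrac12|\zeta|^2+it)b,\ b,\ z+b\zeta\bigr),\\
\Delta_s(a,b,z)&=(sa,\ b/s,\ z)
\end{align*}
are unitary and preserve $\A_+$. If $\zeta\perp U$, then $\Phi_{\zeta,t}$ preserves each leaf in types $\mathrm W$ and $\mathrm H$. In type $\mathrm W$, so does $\Delta_s$.

\begin{proposition}\label{prop:examples}
The decompositions of types $\mathrm R_k$, $\mathrm W$, and $\mathrm H$ are isoparametric foliations with closed, real analytic leaves.
\end{proposition}
\begin{proof}
\emph{Types $\mathrm W$ and $\mathrm H$.} The functions $\operatorname{Im}a$, $b$, $z$ are global coordinates on $\A_+$. So we have the pullback of a singular foliation under a submersion with connected fibers, and the leaves are closed and analytic.

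Let $M_+\subset\A_+$ be a leaf over $L$, and put $\wt M=S^1\cdot M_+$. Take $p=(a,b,z)\in M_+$ and $y=\pr_Uz$. Then $T_p=\R Jp\oplus T_+$. Here $T_+=T_p\cap(Je)^\perp$ consists of the vectors $(a',b',z')\perp p$ such that $\pr_Uz'\in T_yL$ and $b'$ is real; in type $\mathrm H$ we also require $b'=0$. Note that $Je\in T_+$. For $\eta\in U$ define
\[
\hat\eta=\bigl(ib^{-1}\operatorname{Im}h(\eta,z),\ 0,\ \eta\bigr).
\]
For real $b'$ we have
\begin{equation}\label{eq:hat}
h(\hat\eta,p)=\ip\eta y,\qquad h(\hat\eta_1,\hat\eta_2)=h(\eta_1,\eta_2),\qquad \ip{\hat\eta}{(a',b',z')}=\ip\eta{z'}.
\end{equation}
Therefore $N_p$ is spanned by $p$, by the $\hat\eta$ with $\eta$ normal to $L$ at $y$, and in type $\mathrm H$ also by $e$.

Assume that $L$ is regular. Its normal spaces are totally real, and hence so is $N_p$. Let $\eta$ be a parallel normal field of $L$, and extend $\hat\eta$ and $e$ equivariantly from $M_+$ to $\wt M$. The derivative of $\hat\eta$ along $(a',b',z')\in T_+$ equals $(d\eta(\pr_Uz'))^\wedge$ modulo $\R Je$, so it lies in $T_+$. The derivative along $Je$ is zero. Thus $\hat\eta$ is parallel, $B_{\hat\eta}Je=0$, and by self-adjointness $B_{\hat\eta}T_p\subset T_+$.

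The quotient $T_+/\R Je$ is $\R\oplus U^\perp\oplus T_yL$ in type $\mathrm W$ and $U^\perp\oplus T_yL$ in type $\mathrm H$. On it, $B_{\hat\eta}$ induces $d\eta$ on $T_yL$ and zero on the other summands. In type $\mathrm H$, the field $e$ is parallel, with $B_eT_+=0$ and $B_eJp=Je$. Hence, for $v=\kappa x+ce+\hat\eta$ (with $c=0$ in type $\mathrm W$),
\begin{equation}\label{eq:eigenvector}
B_vJe=\kappa Je,
\end{equation}
and the eigenvalues of $B_v$ are $\kappa$ and those of $\kappa\Id+d\eta$. By Proposition~\ref{prop:lift}, the leaf is isoparametric.

Now let $L$ be arbitrary. Applying some $\Phi_{\zeta,t}$ with $\zeta\perp U$, we may assume that $a$ is real and $z=y$. For a section $\Sigma$ through $y$ we then have $\hat\eta=\eta$ for $\eta\in\Sigma$. Put $\hat\Sigma=\R(a,b,0)\oplus\Sigma$ in type $\mathrm W$, and $\hat\Sigma=\R^2\times\Sigma$ in type $\mathrm H$. This subspace is totally real. By our description of the normal spaces, the totally geodesic submanifold $\pi(\hat\Sigma\cap\A_+)$ meets all leaves, always orthogonally. Every normal vector at $p$ lies in some $\hat\Sigma$. So the foliation is singular Riemannian and polar.

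\emph{Type $\mathrm R_k$.} Let $u_0,\dots,u_k$ be an orthonormal basis of $\R^{1,k}$ with $u_0$ timelike. Put $\Sigma_0=\R u_0\oplus\R Ju_1$, or $\Sigma_0=\R u_0$ if $k=0$. After multiplication by a unit complex number, a timelike vector of $\C^{1,k}$ has future timelike real part, orthogonal to its imaginary part. So its $G_k$-orbit contains a point $\kappa u_0+\kappa'Ju_1$ with $\kappa>|\kappa'|$. The Lie algebra of $G_k$ maps $\Sigma_0$ into $\Sigma_0^\perp$.

The normal space of the orbit at this point is $\Sigma_0$, unless $\kappa'=0$ and $k\geq2$. In that case it is the union of the images of $\Sigma_0$ under the stabilizer. Along a principal orbit, the equivariant normal fields are parallel and their shape operators have constant eigenvalues. Taking products with the leaves of $\F$, we get a polar foliation on $\A$ with $S^1$-invariant leaves. Its sections are cut out by the totally real subspaces $g\Sigma_0\oplus\Sigma$, $g\in G_k$. It descends to $\C H^n$, and Proposition~\ref{prop:lift} applies.
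\end{proof}

Taking $L=\{0\}$ in \eqref{eq:hat}, we see that the normal space of $\pi^{-1}W_U$ in $\A$ at a point $o\in\A_+$ is
\begin{equation}\label{eq:normalW}
\nu_o=\{\hat\eta:\eta\in U\},
\end{equation}
and that $\eta\mapsto\hat\eta$ preserves $h$. If $U$ is complex, then $W_U$ is a totally geodesic $\C H^k$, and all values $1\leq k\leq n-1$ occur.

\section{Curvature normals}\label{sec:normals}

Let $M\subset\C H^n$ be isoparametric of codimension $q$. Until the end of the proof of Main Theorem~\ref{main1} we work near an arbitrary point. In particular, we shrink $\wt M$ so that maps of constant rank are submersions with connected fibers onto submanifolds.

The parallel normal fields of $\wt M$ form a Lorentzian space $\N$ of dimension $q+1$. The joint eigenvalues of the commuting operators $B_v$ are linear forms $\lambda\colon\N\to\C$. They do not depend on the point, and neither do their multiplicities $m_\lambda$. Since $\lambda(x)=1$, no two of them are proportional. Grouping conjugate forms, we get a smooth orthogonal decomposition into generalized eigenspaces,
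\[
T=E_0\oplus E_1\oplus\dots\oplus E_g,
\]
where $E_0$ is Lorentzian and the other summands are positive definite. For $i\geq1$, $B_v$ acts on $E_i$ as a real scalar $\lambda_i(v)$. The summand $E_0$ belongs either to a real form $\lambda_0$ or to a non-real pair $\lambda_0,\bar\lambda_0$. In the second case its complexification is a sum of two conjugate isotropic subspaces, so $\dim E_0=2$. For each real form we define the curvature normal $\n_i\in\N$ by $\ip{\n_i}{\cdot}=\lambda_i$.

\begin{lemma}\label{lemma:special}
If $\lambda_0$ is real, then $\n_0$ is causal. Otherwise, $\ker\lambda_0$ is a positive definite subspace of $\N$ of codimension two.
\end{lemma}
\begin{proof}
Let $\lambda_0$ be real. The commuting nilpotent operators $B_v-\lambda_0(v)\Id$ on $E_0$ annihilate a common causal vector $u$. This is clear if they all vanish. Otherwise the sum of their images contains a nonzero vector of their common kernel, and such a vector is null. By \eqref{eq:BJ}, $\ip{Jv}{u}=\lambda_0(v)\ip{Jx}{u}$. So $\ker\lambda_0$ contains no timelike vector, which means that $\n_0$ is causal.

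If $\lambda_0$ is not real, its real and imaginary parts are independent, because $\lambda_0(x)=1$. If $\lambda_0(v)=0$, then $B_v$ vanishes on $E_0$. Hence $Jv=B_vJx$ lies in the positive definite space $T\ominus E_0$.
\end{proof}

Let $c\in\N$ satisfy $\lambda_0(c)\neq0$. Put $I=\{i:\lambda_i(c)=0\}$, $E_I=\bigoplus_{i\in I}E_i$, and $T'=T\ominus E_I$. The map $c\colon\wt M\to V$ has constant rank, and its fibers are tangent to $E_I$. Its image is a Lorentzian submanifold with tangent space $T'_p$ and normal space $N_p\oplus E_I(p)$ at $c(p)$. In particular, these two subspaces are constant along each fiber. For a normal vector $w$ of the image, let $S_w$ be the negative of its shape operator, which is linear in $w$. Differentiating $v$ and $c$ along $T'$ gives
\begin{equation}\label{eq:focal}
S_{v(p)}=B_vB_c^{-1}|_{T'_p},\qquad v\in\N.
\end{equation}
So the characteristic polynomial of $S_{v(p)}$ does not depend on $p$.

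\begin{lemma}\label{lemma:reflection}
Let $i\geq1$. Then $\n_i$ is not null, and the reflection $\rho_i$ of $\N$ along $\n_i$ permutes the forms $\lambda$ up to scalar factors. If $\n_i$ is spacelike and $\lambda_0$ is real, then $\n_i\perp\n_0$.
\end{lemma}
\begin{proof}
Choose $c\in\ker\lambda_i$ outside the kernels of all other forms, and let $\Lambda$ be a fiber of $c$. It lies in the fixed linear subspace $N\oplus E_i$, and by \eqref{eq:focal} the linear function $w\mapsto\tr S_w$ is constant on it. This function therefore annihilates $E_i$ and the acceleration of any curve $\gamma$ in $\Lambda$. The $N$-component of $\gamma''$ is $-|\gamma'|^2\n_i$. So $\tr S_{\n_i}=0$, which is Cartan's formula:
\[
\sum_{\lambda\neq\lambda_i}m_\lambda\frac{\lambda(\n_i)}{\lambda(c)}=0.
\]
If $\n_i$ is null, it lies in $\ker\lambda_i$ and we may let $c\to\n_i$. The terms with $\lambda(\n_i)\neq0$ tend to $m_\lambda>0$, and the others are zero. Hence $\lambda(\n_i)=0$ for all $\lambda$. By Lemma~\ref{lemma:special}, $\lambda_0$ is then real and $\n_0$ is proportional to $\n_i$, which is impossible.

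Thus $\N=\ker\lambda_i\oplus\R\n_i$. Every $v\in\ker\lambda_i$ is constant along $\Lambda$, and therefore so is the subspace $\R\n_i\oplus E_i$. On $E_i$ we have $d\n_i=\ip{\n_i}{\n_i}\Id$. So $\n_i$ maps $\Lambda$ onto an open subset of the quadric
\[
\mathcal Q=\{y\in\R\n_i\oplus E_i:\ip yy=\ip{\n_i}{\n_i}\}.
\]
Fix $p\in\Lambda$ and $w=v+s\n_i$, with $v\in\ker\lambda_i$. By \eqref{eq:focal}, the characteristic polynomial of $S_{v(p)+sy}$ is constant for $y$ in this open subset. Its coefficients are polynomials in $y$, and the complexification of $\mathcal Q$ is irreducible, since $\dim E_i\geq1$. So it is constant on all of $\mathcal Q$. Comparing determinants at $y=\pm\n_i(p)$, we see that $\prod_{\lambda\neq\lambda_i}\lambda^{m_\lambda}$ is invariant under $\rho_i$. Hence $\rho_i$ permutes the forms up to scalars.

If $\n_i$ is spacelike, then $\mathcal Q$ is a connected sphere. In a continuous family of self-adjoint operators with fixed real spectrum, each generalized eigenspace has constant signature. The Lorentzian one has eigenvalue $\lambda_0(w)/\lambda_0(c)$ at $y=\n_i(p)$, and $\lambda_0(\rho_iw)/\lambda_0(c)$ at $y=-\n_i(p)$. So $\lambda_0\circ\rho_i=\lambda_0$, that is, $\n_i\perp\n_0$.
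\end{proof}

\begin{proposition}\label{prop:cases}
Exactly one of the following holds.
\begin{itemize}
\item[(I)] $\lambda_0$ is real, $\n_0$ is null, and $\n_i\perp\n_0$ for all $i\geq1$.
\item[(II)] $\lambda_0$ is real, $\n_0$ is a multiple of a unit timelike vector $x_0$, and $\n_i\perp x_0$ for all $i\geq1$.
\item[(III)] $\lambda_0$ is not real. There are orthonormal $x_0,\xi\in\N$, with $x_0$ timelike, such that $\ker\lambda_0=\{x_0,\xi\}^\perp$ and $\lambda_0(\xi)/\lambda_0(x_0)$ is purely imaginary and nonzero. Each $\n_i$ is orthogonal or proportional to $x_0$.
\end{itemize}
In cases {\rm(II)} and {\rm(III)}, $x_0$ is unique if we require $\ip x{x_0}<0$.
\end{proposition}
\begin{proof}
Let $\lambda_0$ be real. By Lemmas~\ref{lemma:special} and~\ref{lemma:reflection}, it suffices to show that no $\n_i$ with $i\geq1$ is timelike. If two of them, $\n_i$ and $\n_j$, were timelike, then $\rho_i\rho_j$ would be a nontrivial boost of their span. The line $\R\n_i$ would have an infinite orbit, contradicting Lemma~\ref{lemma:reflection}. If exactly one $\n_i$ were timelike, then $\R\n_0$ and $\R\n_i$ would be the only causal lines spanned by curvature normals. So $\rho_i$ would preserve $\R\n_0$. This is absurd, because $\n_0$ is neither proportional nor orthogonal to $\n_i$.

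Let $\lambda_0$ be non-real. The quadratic form $|\lambda_0|^2$ is positive definite on the Lorentzian plane $(\ker\lambda_0)^\perp$. Diagonalizing it together with the metric, we get orthonormal $x_0,\xi$ with $\operatorname{Re}(\lambda_0(\xi)\bar\lambda_0(x_0))=0$. The self-adjoint endomorphism of $\N$ associated with $|\lambda_0|^2$ has eigenspaces $\R x_0$, $\ker\lambda_0$, and $\R\xi$, with negative, zero, and positive eigenvalue. Each $\rho_i$ is a real involution that sends $\lambda_0$ to a multiple of $\lambda_0$ or $\bar\lambda_0$. So it preserves $|\lambda_0|^2$ and commutes with that endomorphism. Hence $\n_i$ lies in one of the three eigenspaces.
\end{proof}

\section{The focal submanifold}\label{sec:focal}

In this section we assume (II) or (III) and take $c=x_0$ in the construction above. Put $\wt F=x_0(\wt M)\subset\A$, and denote its position vector by $o$. By \eqref{eq:BJ}, $Jo$ is tangent to $\wt F$, so $F=\pi(\wt F)$ is a submanifold of $\C H^n$. We will show that $F$ is an open part of some $\R H^k$ or $W_U$.

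Let $\N_0=\N\ominus\R x_0$. At $o=x_0(p)$, the normal space of $\wt F$ in $\A$ is the Euclidean space $\nu_o=\N_0(p)\oplus E_I(p)$. Write
\begin{equation}\label{eq:slice}
x=\kappa x_0+y,\qquad \kappa\geq1,\quad y\in\N_0.
\end{equation}
The map $y$ translates the fiber over $o$ onto a submanifold $L_o$ of a sphere in $\nu_o$. The elements of $\N_0$ are the parallel normal fields of $L_o$, and they have constant principal curvatures. So $L_o$ is isoparametric in $\nu_o$, of codimension $q$ and with totally real normal spaces.

Let $\eta\in\N_0$. In case (II), \eqref{eq:focal} shows that $S_{\eta(p)}$ is nilpotent. In case (III), write $\lambda_0(\xi)=i\varepsilon\lambda_0(x_0)$, with $\varepsilon\in\R\setminus\{0\}$. Then $S_{\eta(p)}$ has eigenvalues $\pm i\varepsilon\ip\eta\xi$ on the plane $E_0$ and vanishes on $T'\ominus E_0$. Using Lemma~\ref{lemma:nilpotent} in the first case, we get
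\begin{equation}\label{eq:rank}
\rank S_\eta\leq2,\qquad\tr S_\eta=0,\qquad
\tr S_\eta^2=\begin{cases}0&\text{in case (II)},\\-2\varepsilon^2\ip\eta\xi^2&\text{in case (III)}.\end{cases}
\end{equation}
By analyticity, these relations persist along the complete extension of $L_o$, whose normal spaces cover $\nu_o$. So \emph{every} $\eta\in\nu_o$ satisfies $\rank S_\eta\leq2$, $\tr S_\eta=0$, and $\tr S_\eta^2\leq0$, with equality in case (II).

For $Y$ tangent to $\wt F$ and $\eta\in\nu_o$, write
\[
JY=PY+\beta Y+\ip Y{Jo}o,\qquad J\eta=w_\eta+Q\eta,
\]
with $PY,w_\eta$ tangent and $\beta Y,Q\eta\in\nu_o$. Then $P$ is skew-adjoint, $\beta Jo=0$, $w_\eta\perp Jo$, and $\ip{w_\eta}{Y}=-\ip\eta{\beta Y}$. From $J^2=-\Id$ we get $Q\beta=-\beta P$. Since the derivative of $Jo$ along $Y$ is $JY$, we also have $S_\eta Jo=w_\eta$. Let $\alpha$ be the second fundamental form of $\wt F$ in $\A$, so that $\ip{\alpha(X,Y)}{\eta}=-\ip{S_\eta X}{Y}$.

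\begin{lemma}\label{lemma:alpha}
Where $\beta=0$, we have $\alpha=0$. Where $\beta\neq0$, there is a unique tangent vector $\tau$ such that
\begin{equation}\label{eq:alpha}
\alpha(X,Y)=\ip\tau X\beta Y+\ip\tau Y\beta X.
\end{equation}
It satisfies $\ip\tau{Jo}=1$, $\beta\tau=0$, and $\tr S_\eta^2=2\ip\tau\tau|w_\eta|^2$ for all $\eta\in\nu_o$.
\end{lemma}
\begin{proof}
If $w_\eta=0$, then $S_\eta$ annihilates $Jo$ and preserves its positive definite complement. So $\tr S_\eta^2\leq0$ forces $S_\eta=0$.

If $w_\eta\neq0$, then $w_\eta$ is spacelike. The form $\ip{S_\eta\,\cdot}{\cdot}$ is nondegenerate on $\operatorname{span}\{Jo,w_\eta\}$, and $Jo$ is isotropic for it. As its rank is at most two, $w_\eta^\perp$ is the sum of $\R Jo$ and the kernel of $S_\eta$. Thus the form vanishes on $w_\eta^\perp$, and $S_\eta=\tau_\eta\odot w_\eta$ for a unique $\tau_\eta$. Evaluating on $Jo$ gives $\ip{\tau_\eta}{Jo}=1$. Taking traces gives $\tau_\eta\perp w_\eta$ and $\tr S_\eta^2=2\ip{\tau_\eta}{\tau_\eta}|w_\eta|^2$.

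It remains to see that $\tau_\eta=\tau_{\eta'}$ when $w_\eta,w_{\eta'}\neq0$. If $w_\eta=cw_{\eta'}$, then $S_\eta=cS_{\eta'}$ by the first paragraph, and the claim follows. Suppose that $w_\eta,w_{\eta'}$ are independent. The form of $S_\eta\pm S_{\eta'}$ vanishes on the hyperplane $(w_\eta\pm w_{\eta'})^\perp$, where it agrees with the form of $(\tau_\eta-\tau_{\eta'})\odot w_\eta$. Since $\ip{w_\eta}{\cdot}$ does not vanish identically there, $\tau_\eta-\tau_{\eta'}$ is a multiple of $w_\eta\pm w_{\eta'}$. This holds for both signs, so $\tau_\eta=\tau_{\eta'}$.
\end{proof}

On the open set where $\beta\neq0$, the field $\tau$ is smooth by \eqref{eq:alpha}. Put $\sigma=P\tau$, so that $J\tau=\sigma+o$. Then $\sigma$ is orthogonal to $\tau$ and $Jo$, and $\beta\sigma=\beta P\sigma=0$. We abbreviate $t_X=\ip\tau X$ and $s_X=\ip\sigma X$. We denote by $D$ the flat connection of $V$, and by $\nabla$ the connections induced on the tangent and normal bundles of $\wt F$.

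\begin{lemma}\label{lemma:codazzi}
Where $\beta\neq0$, we have $\nabla_\sigma\beta=0$ and $\nabla_X\tau=s_X\tau+t_X\sigma$.
\end{lemma}
\begin{proof}
The Gauss formula is $D_XY=\nabla_XY+\alpha(X,Y)+\ip XYo$. The $\nu_o$-component of the identity $D_X(JY)=JD_XY$ gives $(\nabla_X\beta)Y=Q\alpha(X,Y)-\alpha(X,PY)$. By \eqref{eq:alpha} and $Q\beta=-\beta P$, this becomes
\begin{equation}\label{eq:nablabeta}
(\nabla_X\beta)Y=-2t_X\beta PY-t_Y\beta PX+s_Y\beta X.
\end{equation}
In particular, $\nabla_\sigma\beta=0$.

Define $\delta X=\nabla_X\tau-s_X\tau-t_X\sigma$ and $\Psi(X,Y,Z)=\ip{\delta X}{Y}\beta Z+\ip{\delta X}{Z}\beta Y$. Differentiating \eqref{eq:alpha} and using \eqref{eq:nablabeta}, we obtain
\[
(\nabla_X\alpha)(Y,Z)=\Psi(X,Y,Z)+\sum_{\mathrm{cyclic}}\bigl((s_Xt_Y+t_Xs_Y)\beta Z-2t_Xt_Y\beta PZ\bigr).
\]
The cyclic sum is totally symmetric. By the Codazzi equation, so is $\Psi$. Differentiating $\beta\tau=0$ gives
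\begin{equation}\label{eq:betadelta}
\beta\,\delta X=\ip\tau\tau\,\beta PX.
\end{equation}

Let $\mathcal K=\ker\beta$. It contains $Jo$, so it is Lorentzian and $\mathcal K^\perp\neq0$ is positive definite. Both spaces are $P$-invariant. Take $X,Y\in\mathcal K$ and $0\neq Z\in\mathcal K^\perp$. From $\Psi(X,Y,Z)=\Psi(Z,X,Y)=0$ we get $\delta X\perp\mathcal K$, whereas $\delta X\in\mathcal K$ by \eqref{eq:betadelta}. So $\delta$ vanishes on $\mathcal K$. Next, $\Psi(Z,X,Z)=\Psi(X,Z,Z)=0$ gives $\delta Z\in\mathcal K^\perp$. By \eqref{eq:betadelta}, $\delta=\ip\tau\tau P$ on $\mathcal K^\perp$, so $\delta$ is skew-symmetric there. Finally, for $X,Z\in\mathcal K^\perp$,
\[
2\ip{\delta X}{Z}\beta Z=\Psi(X,Z,Z)=\Psi(Z,X,Z)=-\ip{\delta X}{Z}\beta Z.
\]
Hence $\delta=0$.
\end{proof}

\begin{theorem}\label{th:focal}
In case {\rm(III)}, $F$ is an open part of a totally geodesic $\R H^k$ with $k\geq1$, and $\tau=-Jo$. In case {\rm(II)}, $F$ is a point or is congruent to an open part of some $W_U$.
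\end{theorem}
\begin{proof}
In case (III), $S_\xi\neq0$, so $\beta$ vanishes nowhere. By \eqref{eq:rank} and Lemma~\ref{lemma:alpha},
\[
\ip\tau\tau|w_\xi|^2=-\varepsilon^2.
\]
Lift an integral curve of $\sigma$ to a curve in $\wt M$ tangent to $T'$. Along it, $\xi$ is parallel in the normal bundle of $\wt F$, because $d\xi(T')\subset T'$. As $\nabla_\sigma\beta=0$, the norm of $w_\xi$ is constant along the curve. So $\ip\tau\tau$ is a negative constant there. By Lemma~\ref{lemma:codazzi}, its derivative is $2\ip\sigma\sigma\ip\tau\tau$. Since $\sigma\perp Jo$, we conclude that $\sigma=0$, that is, $\tau=-Jo$. By \eqref{eq:alpha}, $\alpha$ vanishes on horizontal vectors, so $F$ is totally geodesic. It is not complex, because $\beta\neq0$.

Consider case (II). If $\beta\equiv0$, then $F$ is complex and totally geodesic, and we are done. Otherwise we work on a connected component of $\{\beta\neq0\}$, where $\tau$ is null. Lemma~\ref{lemma:codazzi} gives
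\[
D_X\tau=\nabla_X\tau+\alpha(X,\tau)+t_Xo=s_X\tau+t_XJ\tau.
\]
So the complex null line $\C\tau$ is constant, and we choose coordinates in which it is $\C e$. Multiplying by a unit complex number, we may assume that the point under study lies in $F_+=\wt F\cap\A_+$. On $F_+$, the condition $\tau\perp o$ shows that $\tau\in\R Je$. Hence $t_X=0$ for all $X$ tangent to $F_+$.

A vector $\eta\in\nu_o$ is orthogonal to $\tau$ and to $J\tau=\sigma+o$, so it has the form $\eta=(a_\eta,0,z_\eta)$. The map $\eta\mapsto z_\eta$ is an isometry of $\nu_o$ onto a real subspace $U_o\subset\C^{n-1}$. If $\eta$ is a section of $\nu$ and $X$ is tangent to $F_+$, then $D_X\eta$ equals $S_\eta X=\ip{w_\eta}{X}\tau$ modulo $\nu_o$. So the derivative of $z_\eta$ lies in $U_o$, and $U=U_o$ is constant.

Write $o=(a,b,z)$ and $X=(a',b',z')$, with $b,b'$ real. From $\ip\eta o=0$ we get $b\operatorname{Re}a_\eta=\ip{z_\eta}{z}$. Therefore
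\[
0=\ip\eta X=\ip{z_\eta}{z'-zb'/b}.
\]
This says that $\pr_U(z/b)$ is constant on $F_+$. After applying some $\Phi_{\zeta,0}$, the constant is zero. Then $F_+\subset W_U$, and both have codimension $\dim U$.

By \eqref{eq:normalW}, the function $|\beta|^2=\dim\nu_o+\tr Q^2$ is constant along $W_U$. So it is a nonzero constant on our component of $\{\beta\neq0\}$. This component is therefore closed, and it is all of $\wt F$.
\end{proof}

\section{Classification of the foliations}\label{sec:classification}

\subsection{Proof of Main Theorem~\ref{main1}}
In view of Proposition~\ref{prop:examples}, we must show that an isoparametric submanifold $M$ lies in one of the examples. We first do so near an arbitrary point, distinguishing three situations. We write $M_+=\wt M\cap\A_+$ and $T_+=T\cap(Je)^\perp$. Once coordinates have been chosen, we assume that the point lies in $M_+$.

\smallskip
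\emph{Case {\rm(I)}.} All forms vanish on $\n_0$, so $B=B_{\n_0}$ is nilpotent. It is nonzero, since $BJx=J\n_0$. Write $B=u\odot w$ as in Lemma~\ref{lemma:nilpotent}. The null vector $J\n_0=\ip u{Jx}w+\ip w{Jx}u$ has square norm $\ip u{Jx}^2\ip ww$, and $\ip u{Jx}\neq0$. Hence $\ip ww=0$, so $w$ is proportional to $u$ and the image of $B=d\n_0$ is $\R J\n_0$.

Thus $\n_0$ takes values in a fixed circle, which we may assume to be $S^1\cdot e$. Since $N_p$ is totally real, $h(x,\n_0)=\lambda_0(x)=1$. So on $M_+$ we have $b=1$ and $\n_0=-e$. In particular, $Je$ is tangent to $M_+$.

The differential of $z\colon M_+\to\C^{n-1}$ has kernel $\R Je$ and preserves inner products. So the image is a submanifold $M'$ of codimension $q-1$, with tangent space $T_+/\R Je$. A field $v\in\N$ orthogonal to $\n_0$ satisfies $h(v,e)=0$. Hence $v=(a_v,0,z_v)$ on $M_+$, and $z_v$ is normal to $M'$. The operator $B_v$ commutes with $B$, so it preserves $\R Je$ and $T_+$. Thus $z_v$ descends to a parallel normal field of $M'$, whose differential is the map induced by $B_v$ on $T_+/\R Je$.

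These fields span the normal bundle of $M'$, and $h(z_v,z_{v'})=h(v,v')$ is real. So $M'$ is isoparametric, with totally real normal spaces. By \S\ref{subsec:euclid}, after applying some $\Phi_{\zeta,0}$ it is an open part of $U^\perp\times L$, where $L$ is a regular leaf of an admissible triple. Then $M_+$ is open in a regular leaf of type $\mathrm H$.

\smallskip
\emph{Case {\rm(II)} with $\dim F>0$.} By Theorem~\ref{th:focal}, we may assume that $F$ is open in $W_U$. The vectors of $\nu_o$ have zero $b$-coordinate. So, by \eqref{eq:slice}, $p$ lies in $\A_+$ if and only if $o=x_0(p)$ does. Consider $\varphi=\pr_Uz\colon M_+\to U$. We have $T_+=E_I\oplus(T'\cap(Je)^\perp)$. The second summand is tangent to $W_U\subset\A_+$, so $d\varphi$ vanishes on it. By \eqref{eq:normalW}, $d\varphi$ is injective on $E_I\subset\nu_o$.

Hence $\varphi$ has constant rank, and locally its image is the image of a single fiber of $x_0$. By \eqref{eq:slice}, this image is $L_o$, under the identification $\nu_o\cong U$. Thus it is an open part of a regular leaf $L$ of an admissible triple of rank $q$. Comparing dimensions, $M_+$ is open in the leaf of type $\mathrm W$ over $L$.

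\smallskip
\emph{Case {\rm(III)}, or case {\rm(II)} with $F$ a point.} Now $F$ is open in some $\R H^k$, $k\geq0$. Let $\C^{1,k}$ be the complex span of $\wt F$, and let $U$ be its orthogonal complement. Put $\Pi=\R x_0$ if $k=0$, and $\Pi=\operatorname{span}\{x_0,\xi\}$ if $k\geq1$. We claim that the fields in $\Pi$ take values in $\C^{1,k}$ and those in $\Pi^\perp$ take values in $U$. This is clear if $k=0$.

Let $k\geq1$. Then $\nu_o=\nu_o^0\oplus U$, where $\nu_o^0$ is the image under $J$ of the horizontal tangent space of $\wt F$. Let $\eta^0$ be the $\nu^0_o$-component of $\eta$. We have $w_\eta=J\eta^0$ and $\tau=-Jo$, so Lemma~\ref{lemma:alpha} and \eqref{eq:rank} give
\[
|\eta(p)^0|^2=\varepsilon^2\ip\eta\xi^2,\qquad\eta\in\N_0.
\]
In particular, $\Pi^\perp$ takes values in $U$, and $\xi^0\neq0$. Differentiating along a fiber of $x_0$, we get $\eta^0\perp B_\eta E_I$. For generic $\eta\in\N_0$ we have $B_\eta E_I=E_I$, so $\eta^0\in\N_0(p)$. By linearity this holds for $\xi$ too. Since $\xi^0$ is orthogonal to $\Pi^\perp(p)\subset U$, it is a nonzero multiple of $\xi$. Thus $\xi=\xi^0$, and the claim is proved.

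It follows that $N_p$ and $T_p$ split along $V=\C^{1,k}\oplus U$. The components $x'\in\Pi$ and $x''\in\Pi^\perp$ of $x$ are the projections of $\wt M$ to the two summands. For $v\in\Pi^\perp$, the operator $B_v$ takes values in $U$, so by self-adjointness it vanishes on $T\cap\C^{1,k}$. Hence these fields descend to parallel normal fields of $x''(\wt M)$, with constant principal curvatures, and they span its normal bundle. Since $|x''|$ is constant, $x''(\wt M)$ is an open part of a regular leaf $L$ of an admissible triple $(U,\F,J)$.

On the other hand, $x'=\kappa x_0+\kappa'\xi$ with constant coefficients, where the second term is absent if $k=0$. The pair $(x_0(p),\xi(p))$ has the form $(e^{i\theta}u,e^{i\theta}Ju')$, with $u,u'\in\R^{1,k}$ orthonormal and $u$ future timelike. So $x'(\wt M)$ lies in one $G_k$-orbit $O$; for $k=1$ we use here that $\wt M$ is connected. Thus $\wt M\subset O\times L$. The codimension of $O$ in $\C^{1,k}$ is at least $\dim\Pi$, so equality holds and $M$ is open in a regular leaf of type $\mathrm R_k$.

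\smallskip
We have shown that each point of $M$ has a neighborhood congruent to an open part of a regular leaf of an example. These leaves are closed and real analytic. So $M$ is real analytic and, being connected, lies in a single such leaf.

Finally, a regular leaf of an isoparametric foliation on $\C H^n$ is complete, so it is congruent to a whole regular leaf of an example. A polar foliation is determined by one regular leaf, since the other leaves are obtained by exponentiating parallel normal fields along it \cite{Al04}. \qed

\subsection{Proof of Main Theorem~\ref{main2}}\label{subsec:congruence}
An equivalence of triples extends to a unitary or anti-unitary map of $\C^{n-1}$, or of $U$ in type $\mathrm R_k$ (see \S\ref{subsec:euclid}). Extending it by the identity, respectively by complex conjugation, on the remaining coordinates gives a congruence of the foliations.

Conversely, a congruence lifts to a unitary or anti-unitary map $\Phi$ of $V$. Along a regular leaf, $\Phi$ respects the cases of Proposition~\ref{prop:cases}, the field $\n_0$ in case (I), and the field $x_0$ in the other cases. Let us identify these objects in the examples. Note that a causal joint eigenvector of the $B_v$ must lie in $E_0$.

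By \eqref{eq:eigenvector}, in types $\mathrm W$ and $\mathrm H$ we have $\lambda_0(\kappa x+ce+\hat\eta)=\kappa$. So type $\mathrm H$ falls in case (I), with $\n_0\in\R e$ on $\A_+$. Type $\mathrm W$ falls in case (II). There, by \eqref{eq:hat}, $x_0$ is proportional to $x-\hat y$, where $y$ is the position field of $L$. Hence $F=W_U$, which has positive dimension.

In type $\mathrm R_k$ with $k\geq1$, take a point with first component $\kappa u_0+\kappa'Ju_1$, and a parallel field $v$ whose value there has first component $cu_0+c'Ju_1$. Identify the tangent plane $\operatorname{span}\{Ju_0,u_1\}$ with $\C$ by $Ju_0\mapsto1$, $u_1\mapsto-i$. Differentiating along $\mathrm U(1)$ and along the boost of $\operatorname{span}\{u_0,u_1\}$, we see that $B_v$ acts on this plane as multiplication by $(c+ic')/(\kappa+i\kappa')$. So we are in case (III), $x_0=u_0$, and $F=\R H^k$. For $k=0$, the vector $Ju_0$ is a timelike joint eigenvector, we are in case (II), and $F$ is a point.

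Therefore congruent examples have the same type and the same $k$. It remains to recover the triple.
\begin{itemize}
\item In type $\mathrm R_k$, $\Phi$ maps the complex span of $\wt F$ to that of $\wt F'$. So it restricts to an equivalence $U\to U'$.
\item In type $\mathrm W$, take $o\in W_U\subset\A_+$ and adjust $\Phi$ by a unit scalar so that $\Phi o\in\A_+$. The point $\sqrt{1+|\eta|^2}\,o+\hat\eta$ lies in the leaf over $L$ if and only if $\eta\in L$. Hence $\Phi|_{\nu_o}$ is an equivalence of triples.
\item In type $\mathrm H$, we can arrange that $\Phi e=se$ with $s>0$. Then $\Phi$ acts on the coordinate $z/b$ by $\zeta\mapsto s(A\zeta+\zeta_0)$, with $A$ unitary or anti-unitary. This map sends the sets $U^\perp\times L$ to the sets $U'^\perp\times L'$. The image of $U^\perp$ is affine, so the corresponding $L'$ is a point. Hence $AU=U'$. Homotheties and translations by point leaves preserve $\F'$, so $A|_U$ is an equivalence.
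\end{itemize}

For the second part we follow the argument given for complex structures in \cite[\S4.2]{Do16}. The admissible maps are the $Q\in\g k$ with $\|Q\|\leq1$. Each is $K$-conjugate to an element of $\bar C$, and $\|X\|=\max_{\mu\in\Omega}|\mu(X)|$ for $X\in\g t$. The weights span $\g t^*$, because $K$ acts faithfully. Hence $\mathcal P_\F$ is a compact polytope with nonempty interior in $\g t$, and $\Gamma_\F$, which permutes $\Omega$, is finite. For the same reason, the points where all $|\mu|=1$ are vertices. They are exactly the points with $X^2=-\Id$.

Suppose that $X,X'\in\mathcal P_\F$ and $X'=\pm AXA^{-1}$, where $A$ maps leaves to leaves. Then $\g t$ and $A\g tA^{-1}$ are maximal abelian in the centralizer of $X'$ in $\g k$. Composing $A$ with an element of $K$ that fixes $X'$, we may assume that $A$ normalizes $\g t$. The map $\pm\operatorname{Ad}(A)$ then takes $\bar C$ to a closed chamber containing $X'$. An element of the Weyl group fixing $X'$ takes this chamber back to $\bar C$. So $X'\in\Gamma_\F X$. The converse is immediate. \qed

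\section{Inhomogeneous isoparametric foliations}\label{sec:homogeneity}

A foliation is \emph{homogeneous} if its leaves are the orbits of a connected group of isometries. Given an admissible triple, write $U=U_0\oplus U_1\oplus\dots\oplus U_l$, where $\F$ induces the foliation by points on $U_0$ and irreducible foliations $\F_j$ on the other summands. Each $U_j$ is a union of leaves, so $Q=0\oplus Q_1\oplus\dots\oplus Q_l$.

\begin{theorem}\label{th:homogeneity}
A foliation of type $\mathrm R_k$, $\mathrm W$, or $\mathrm H$ is homogeneous if and only if, for each $j\geq1$, one of the following holds:
\begin{itemize}
\item[(i)] $\F_j$ has rank one and $Q_j^2$ is a multiple of the identity.
\item[(ii)] $\F_j$ is the orbit foliation of the isotropy representation of an irreducible symmetric space of rank at least two. Moreover, either $Q_j=0$, or that space is Hermitian and $Q_j$ is a multiple of its complex structure.
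\end{itemize}
\end{theorem}
\begin{proof}
Let $Z\subset\mathrm O(U)$ be the group of maps that preserve each leaf of $\F$ and commute with $Q$. We first show that homogeneity is equivalent to the transitivity of $Z$ on each leaf of $\F$.

The elements of $Z$ extend to unitary maps preserving each leaf of the example. We combine them with $G_k$ in type $\mathrm R_k$, with the $\Phi_{\zeta,t}$, $\zeta\perp U$, in types $\mathrm W$ and $\mathrm H$, and also with the $\Delta_s$ in type $\mathrm W$. If $Z$ is transitive on the leaves of $\F$, the resulting group is transitive on the leaves of the example. These are connected, so the identity component of the full leaf-preserving group is transitive on them too.

Conversely, let the leaves be the orbits of a connected group. Its elements lift to unitary maps, to which we apply \S\ref{subsec:congruence}. In type $\mathrm R_k$, their restrictions to $U$ lie in $Z$. In type $\mathrm H$ we have $s=1$ and $\zeta_0\perp U$, and the maps $A|_U$ lie in $Z$. In both cases these maps act transitively on each $L$. In type $\mathrm W$, an element that relates two points with the same foot point $o\in W_U$ must fix $o$. So the stabilizer of $o$ acts on $\nu_o\cong U$ by elements of $Z$, transitively on each $L$.

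Now $Z$ is the product of the analogous groups $Z_j\subset\mathrm O(U_j)$. If $Z_j$ is transitive on the leaves of $\F_j$, it acts irreducibly. Then the self-adjoint map $Q_j^2$ equals $-c^2\Id$ for some $c\geq0$. In rank one this condition is also sufficient, since $Z_j$ is then an orthogonal or a unitary group.

Let the rank be at least two. If $c=0$, transitivity just means that $\F_j$ is homogeneous. By Dadok's theorem \cite{Da85}, this happens exactly when $\F_j$ comes from an isotropy representation. If $c>0$, then $Q_j/c$ is a complex structure preserving $\F_j$. Transitivity then means that the projection of $\F_j$ to the corresponding complex projective space is homogeneous. By \cite[Th.~5.1, Rem.~7.1, Th.~7.2]{Do16}, this happens exactly when $\F_j$ comes from a Hermitian symmetric space and $\pm Q_j/c$ is its complex structure.
\end{proof}

We can now prove the last theorem stated in the introduction.

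\begin{proof}[Proof of the Theorem]
Both $r$ and $d$ are additive over the factors of a triple. We have $r_j\leq d_j$, because sections are totally real. Suppose that $r_j=d_j$ for some $j\geq1$. Then $\dim U_j\leq2r_j$, so by \S\ref{subsec:euclid} we have $r_j=1$ and $\dim U_j=2$. Such a factor satisfies condition (i) of Theorem~\ref{th:homogeneity}. Hence an inhomogeneous example has $1\leq r\leq d-1$.

In types $\mathrm W$, $\mathrm H$, and $\mathrm R_k$ with $k\geq1$, we have $d\leq n-1$ and $q\leq r+1$. It follows that $q\leq n-1$ and $n\geq3$. In type $\mathrm R_0$ we have $q=r\leq n-1$. If moreover $n=2$, then $r=1$ and $Q^2=-\Id$, so the foliation is homogeneous.

Conversely, let $n\geq3$. Foliate $\C\oplus\R\subset\C^2$ by concentric spheres. The corresponding $Q^2$ is not a multiple of the identity, so type $\mathrm W$ gives an inhomogeneous example with $q=1$, as in \cite{DD12}. For $2\leq q\leq n-1$, take the product with the foliation of $\R^{q-2}\subset\C^{q-2}$ by points. This triple has $d=q$ and $r=q-1$. So type $\mathrm H$ gives an inhomogeneous example of codimension $q$.
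\end{proof}

\begin{remark}
Let $\F$ be Cartan's foliation of $\R^5$, given by the irreducible representation of $K=\mathrm{SO}(3)$. It has no counterpart on complex projective spaces. Here $\mathcal P_\F$ is a segment, and $Q$ has eigenvalues $0,\pm ic/2,\pm ic$, with $0\leq c\leq1$. We have $d=4$ if $c=1$, and $d=5$ otherwise. Type $\mathrm W$ thus yields one foliation of codimension two on $\C H^5$, and a one-parameter family of mutually noncongruent ones on $\C H^n$ for $n\geq6$. They are inhomogeneous unless $c=0$.
\end{remark}

\end{document}
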